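\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\re{\operatorname{Re}}
\newcommand\la{\lambda}
\newcommand\up{\upsilon}
\newcommand\ph{\varphi}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\G{\mathbb G}
\newcommand\Bl{\mathcal{B}l}
\newcommand\Schur{\mathcal S}
\newcommand\Cond{\mathcal C}

\begin{document}

\title[The conditions $\Cond_\nu$ and the symmetrised bidisc]{Separation of the conditions $\Cond_\nu$ for the symmetrised bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler, Lykova and Young found a chain $\Cond_0,\Cond_1,\dots$ of necessary conditions for analytic interpolation from the disc into the symmetrised bidisc, and proved that $\Cond_{\nu-1}$ does not imply $\Cond_\nu$ for problems with $\nu+2$ nodes. We give a short elementary proof of their theorem. The nodes may be prescribed arbitrarily, and both the separating data and the interpolating functions are given by formulae. The tools are the residue theorem, the maximum principle and Parseval's identity.
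\end{abstract}

\maketitle

\section*{Contents}

\ref{intro}. Introduction \hfill Page \pageref{intro}

\ref{conditions}. The conditions $\Cond_\nu$ \hfill \pageref{conditions}

\ref{separation}. Separation of $\Cond_{\nu-1}$ from $\Cond_\nu$ \hfill \pageref{separation}

\ref{threepoint}. A three-point example \hfill \pageref{threepoint}

\ref{conclud}. Concluding reflections \hfill \pageref{conclud}

References \hfill \pageref{bibliog}

\section{Introduction}\label{intro}

By a theorem of G. Pick \cite{Pick}, a single Hermitian matrix decides whether finitely many values can be interpolated by an analytic function bounded by $1$ in the unit disc $\D$. Interpolation is much harder when the target is the {\em symmetrised bidisc}
\[
\G=\{(z+w,zw): z,w\in\D\}
\]
or its closure $\Gamma$, a problem that comes from $\mu$-synthesis in control theory \cite{Young}. J. Agler and N. J. Young found a necessary condition for solvability, now called $\Cond_0$, and showed that it is sufficient when there are two nodes \cite{AY99,AY04}.

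In \cite{ALY} Agler, Z. A. Lykova and Young extended $\Cond_0$ to a chain of necessary conditions $\Cond_\nu$, in which the data are tested against all Blaschke products of degree at most $\nu$. Their main result \cite[Theorem 12.4]{ALY} is that, for every $\nu\geq1$, some data on $\nu+2$ nodes satisfy $\Cond_{\nu-1}$ and violate $\Cond_\nu$. The proof constructs a special rational $\Gamma$-inner function and counts the cancellations in certain associated Blaschke products. It then perturbs the values of this function, by means of a description of the boundary of the set of solvable Nevanlinna-Pick data, a compactness argument and the inverse function theorem. The case $\nu=1$ is described in \cite[Example 2.6]{Young}, and the analysis of cancellations is taken further in \cite{ALY3}. The conjecture of \cite{ALY} that $\Cond_{n-2}$ suffices for $n$ nodes was answered by a counterexample of A. S. Kamara \cite{Kamara}; that is a comparison of $\Cond_{n-2}$ with solvability, rather than of one condition with the next. We know of no proof of the separation theorem other than the original one.

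Here we prove the theorem directly (Theorem \ref{main}). We choose targets for which the Nevanlinna-Pick data tested by $\Cond_\nu$ depend {\em affinely} on the Blaschke product $\up$ and lie close to the values of a fixed Blaschke product $q$. Near $q$, solvability is decided to first order by the sign of one integral. For our targets this integral is a small positive constant minus a weighted squared $L^2$ distance from $\up$ to $\la^\nu$. It is therefore positive when $\up=\la^\nu$, and negative when $\up$ has lower degree.

The test function $\la^\nu$ is, up to sign, the one used in \cite{ALY}, and the fact that the test is independent of $\up$ at points $(2z,z^2)$ appears in \cite[Examples 5.2(4)]{ALY}. Pairing with $\bar q$ and evaluating by residues, as in Lemma \ref{halfspace}, is the classical method of dual extremal problems \cite{MR}, \cite[Chapter IV]{Garnett}. No result from these sources is assumed in the proofs below.

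We write $\Delta$ for the closed unit disc, $\T$ for the unit circle, $H^\infty$ for the space of bounded analytic functions on $\D$ and $\Schur$ for its closed unit ball. The set of Blaschke products of degree at most $k$, including the unimodular constants, is $\Bl_k$. Nevanlinna-Pick data $\la_j\mapsto w_j$ are {\em solvable} if some $f\in\Schur$ satisfies $f(\la_j)=w_j$ for all $j$. The symbol $\int f$ stands for the mean value of $f$ over $\T$, functions in $H^\infty$ being identified with their radial limits.

\section{The conditions $\Cond_\nu$}\label{conditions}

The conditions are expressed in terms of the rational function
\[
\Phi(\zeta,s,p)=\frac{2\zeta p-s}{2-\zeta s}.
\]

\begin{definition}[{\cite[Definition 4.2]{ALY}}]\label{defC}
Data $\la_j\mapsto z_j$, with finitely many distinct nodes $\la_j\in\D$ and targets $z_j\in\G$, {\em satisfy $\Cond_\nu$} if the Nevanlinna-Pick data
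\begin{equation}\label{derived}
\la_j\mapsto\Phi(\up(\la_j),z_j)
\end{equation}
are solvable for each $\up\in\Bl_\nu$.
\end{definition}

We shall use only two kinds of target. If $a\in\D$, then $(0,a)$ and $(-2a,a^2)$ are the symmetrisations of $(\sqrt{-a},-\sqrt{-a})$ and $(-a,-a)$, and so lie in $\G$. Substitution gives
\begin{equation}\label{affine}
\Phi(\zeta,0,a)=\zeta a,\qquad \Phi(\zeta,-2a,a^2)=a\qquad\text{for all }\zeta\in\Delta.
\end{equation}

\section{Separation of $\Cond_{\nu-1}$ from $\Cond_\nu$}\label{separation}

Fix $\nu\geq1$ and distinct nodes $\la_0=0,\la_1,\dots,\la_{\nu+1}$ in $\D$. Let
\[
D(\la)=\prod_{j=1}^{\nu+1}(1-\bar\la_j\la),\qquad
q(\la)=\prod_{j=1}^{\nu+1}\frac{\la-\la_j}{1-\bar\la_j\la},\qquad
\ph(\la)=\frac{\la}{D(\la)^2}.
\]
On $\T$ we have $q=\la^{\nu+1}\bar D/D$, and hence
\begin{equation}\label{weight}
\ph\bar q=\frac{\bar\la^\nu}{|D|^2}\qquad\text{on }\T.
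\end{equation}
Define the real constants
\[
\eta=\frac{1}{2\nu\,4^{\nu+1}},\qquad \kappa=\int\frac{1}{|D|^2}-\eta.
\]

\begin{proposition}\label{data}
For $t>0$ let $a=(1-t\kappa)q(0)$ and
\[
z_0=(-2a,a^2),\qquad z_j=(0,t\ph(\la_j))\quad\text{for }1\leq j\leq\nu+1.
\]
If $t$ is sufficiently small, then every $z_j$ lies in $\G$, and the data $\la_j\mapsto z_j$, $0\leq j\leq\nu+1$, satisfy $\Cond_{\nu-1}$ and violate $\Cond_\nu$.
\end{proposition}

The proof rests on two lemmas. The first says that the solvable data near $q$ form a half-space, up to an error of second order.

\begin{lemma}\label{halfspace}
There is a constant $C>0$, depending only on the nodes, such that for every $g\in H^\infty$ the Nevanlinna-Pick data
\begin{equation}\label{near}
\la_j\mapsto q(\la_j)+g(\la_j),\qquad 0\leq j\leq\nu+1,
\end{equation}
are

{\rm (i)} unsolvable if $\re\int g\bar q>0$;

{\rm (ii)} solvable if $\re\int g\bar q\leq-C\|g\|_\infty^2$.
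\end{lemma}

\begin{proof}
Let $f\in H^\infty$. Apply the residue theorem to $f(\la)/(\la q(\la))$ on the circle $|\la|=r$ and let $r\to1$. As $1/q=\bar q$ on $\T$, we obtain
\begin{equation}\label{residue}
\int f\bar q=\frac{f(0)}{q(0)}+\sum_{j=1}^{\nu+1}\frac{f(\la_j)}{\la_jq'(\la_j)}.
\end{equation}

(i) By \eqref{residue}, $\int f\bar q$ depends only on the values of $f$ at the nodes. So if $f\in\Schur$ solves \eqref{near}, then
\[
1\geq\re\int f\bar q=\re\int(q+g)\bar q=1+\re\int g\bar q.
\]

(ii) Put $b_j=g(\la_j)/q'(\la_j)$ and
\[
u(\la)=\int g\bar q+\sum_{j=1}^{\nu+1}\left(\frac{b_j}{\la-\la_j}-\frac{\bar b_j\la}{1-\bar\la_j\la}\right).
\]
The function $qu$ is analytic on $\Delta$. Its value at $\la_j$, for $j\geq1$, is $q'(\la_j)b_j=g(\la_j)$, and its value at $0$ is $g(0)$, by \eqref{residue} applied to $g$. Thus $f=q(1+u)$ takes the values \eqref{near}.

On $\T$ the two terms in each bracket are complex conjugates, so their difference is purely imaginary. Hence, on $\T$,
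\[
\re u=\re\int g\bar q\qquad\text{and}\qquad|u|\leq K\|g\|_\infty,
\]
where $K=1+2\sum_{j=1}^{\nu+1}|q'(\la_j)|^{-1}(1-|\la_j|)^{-1}$. Take $C=K^2/2$. Under the hypothesis of (ii),
\[
|f|^2=|1+u|^2\leq1+2\re\int g\bar q+K^2\|g\|_\infty^2\leq1\qquad\text{on }\T,
\]
and $f\in\Schur$ by the maximum principle.
\end{proof}

The second lemma keeps Blaschke products of low degree away from $\la^\nu$.

\begin{lemma}\label{gap}
If $\up\in\Bl_{\nu-1}$ then $\int|\up-\la^\nu|^2\geq2/\nu$.
\end{lemma}

\begin{proof}
Write $\up=P/Q$, where $P,Q$ are polynomials of degree less than $\nu$ and $|P|=|Q|$ on $\T$. Since $Q$ has at most $\nu$ coefficients, the Cauchy-Schwarz inequality gives $|Q|^2\leq\nu\int|Q|^2$ on $\T$. Since $P$ and $\la^\nu Q$ have no monomial in common, they are orthogonal in $L^2(\T)$. Therefore
\[
2\int|Q|^2=\int|P-\la^\nu Q|^2=\int|Q|^2|\up-\la^\nu|^2\leq\nu\int|Q|^2\cdot\int|\up-\la^\nu|^2.\qedhere
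\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
Let $M=\|\ph\|_\infty+|\kappa|$. Take $t>0$ so small that $tCM^2\leq\eta$ and that $a$ and the numbers $t\ph(\la_j)$ lie in $\D$; this is possible because $|q(0)|<1$. Then every $z_j$ lies in $\G$.

For a finite Blaschke product $\up$ let
\[
g=t(\ph\up-\kappa q),
\]
so that $\|g\|_\infty\leq tM$. The function $q+g$ equals $a$ at $0$, and equals $t\ph(\la_j)\up(\la_j)$ at $\la_j$ for $j\geq1$. By \eqref{affine}, the data \eqref{derived} are thus exactly the data \eqref{near}. From \eqref{weight} and the identity $\re(\up\bar\la^\nu)=1-\frac12|\up-\la^\nu|^2$ on $\T$ we get
\begin{equation}\label{key}
\re\int g\bar q=t\left(\int\frac{\re(\up\bar\la^\nu)}{|D|^2}-\kappa\right)
=t\left(\eta-\frac12\int\frac{|\up-\la^\nu|^2}{|D|^2}\right).
\end{equation}

If $\up=\la^\nu$, then \eqref{key} equals $t\eta>0$. By Lemma \ref{halfspace}(i), condition $\Cond_\nu$ fails.

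If $\up\in\Bl_{\nu-1}$, then Lemma \ref{gap} and the bound $|D|^2\leq4^{\nu+1}$ show that
\[
\re\int g\bar q\leq t(\eta-2\eta)=-t\eta\leq-Ct^2M^2\leq-C\|g\|_\infty^2.
\]
By Lemma \ref{halfspace}(ii), condition $\Cond_{\nu-1}$ holds.
\end{proof}

It remains to remove the normalisation $\la_0=0$.

\begin{theorem}\label{main}
Let $\nu\geq1$. Condition $\Cond_\nu$ implies $\Cond_{\nu-1}$, but not conversely. Indeed, at any $\nu+2$ distinct nodes in $\D$ one can prescribe targets in $\G$ for which $\Cond_{\nu-1}$ holds and $\Cond_\nu$ fails.
\end{theorem}

\begin{proof}
The implication holds because $\Bl_{\nu-1}\subset\Bl_\nu$. Composition on the right with an automorphism of $\D$ maps $\Schur$ and each $\Bl_k$ onto itself, so the conditions $\Cond_k$ are unaffected when the nodes are moved by an automorphism. We may therefore suppose that one node is $0$, and Proposition \ref{data} applies.
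\end{proof}

We also recover \cite[Corollary 12.5]{ALY}.

\begin{corollary}
For each $n\geq3$ there are data on $n$ nodes that satisfy $\Cond_{n-3}$, and hence $\Cond_0$, but are not interpolated by any analytic map $h:\D\to\Gamma$.
\end{corollary}

\begin{proof}
We need the known bound $|\Phi|\leq1$ on $\D\times\Gamma$ \cite{AY04}, which can be seen as follows. For $\zeta\in\D$ and $z,w\in\Delta$, the number $\Phi=\Phi(\zeta,z+w,zw)$ satisfies
\[
\frac{1-\zeta\Phi}{1+\zeta\Phi}=\frac12\left(\frac{1+\zeta z}{1-\zeta z}+\frac{1+\zeta w}{1-\zeta w}\right).
\]
The right side has positive real part, so $|\zeta\Phi|<1$, and Schwarz's lemma in the variable $\zeta$ gives $|\Phi|\leq1$.

Now take the data of Proposition \ref{data} with $\nu=n-2$. If $h$ interpolated them, then $\la\mapsto\Phi(\la^\nu,h(\la))$ would belong to $\Schur$ and solve \eqref{derived} for $\up=\la^\nu$. We have shown that there is no such solution.
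\end{proof}

\section{A three-point example}\label{threepoint}

When $\nu=1$, targets of the same shape can be chosen with small denominators. The example is an illustration only and is not needed for Theorem \ref{main}.

\begin{example}
The data
\[
0\mapsto\left(\tfrac13,\tfrac1{36}\right),\qquad
\tfrac12\mapsto\left(0,\tfrac14\right),\qquad
-\tfrac12\mapsto\left(0,-\tfrac14\right)
\]
satisfy $\Cond_0$ and violate $\Cond_1$.
\end{example}

\begin{proof}
By \eqref{affine}, the data \eqref{derived} are $0\mapsto-\frac16$ and $\pm\frac12\mapsto\pm\frac14\up(\pm\frac12)$. If $\up$ is a constant $\omega\in\T$, these values are taken by
\[
f(\la)=\omega\,\frac{10\la+c(21\la^2-4)}{21-4\la^2+10c\la},\qquad c=\tfrac78\bar\omega.
\]
The denominator has no zero in $\Delta$. On $\T$ its squared modulus exceeds that of the numerator by $(1-|c|^2)(|21-4\la^2|^2-100)>0$. Hence $f\in\Schur$, and $\Cond_0$ holds.

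If $\up(\la)=\la$, a solution $f\in\Schur$ would have $f(0)=-\frac16$ and $f(\pm\frac12)=\frac18$. Here $q(\la)=(4\la^2-1)/(4-\la^2)$, so $q(0)=-\frac14$ and $\la q'(\la)=\frac8{15}$ at $\la=\pm\frac12$. Equation \eqref{residue} would then give $\int f\bar q=\frac23+\frac{15}{32}>1$, which is impossible.
\end{proof}

\section{Concluding reflections}\label{conclud}

Both this proof and that of \cite{ALY} perturb data that are only just solvable, but they start from different places. In \cite{ALY} the unperturbed map already distinguishes degree $\nu$ from lower degrees, and the theory of cancellations is needed to show that it does. We start, at $t=0$, from the map $(-2q,q^2)$, for which every $\up$ yields the same Nevanlinna-Pick data. The distinction appears only in the first-order term \eqref{key}, where it is a matter of orthogonality. That is why we need neither $\Gamma$-inner functions nor Pick's theorem, and no compactness argument. The results of \cite{ALY} on $n$-extremal maps and the classes $\mathcal E_{\nu k}$ are a separate matter, and our argument does not address them.

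The degree of $\up$ entered only through Lemma \ref{gap}, and so the proof gives a little more. For any $\up\in\Schur$ we have $\re(\up\bar\la^\nu)\leq1-\frac12|\up-\la^\nu|^2$ almost everywhere on $\T$, and \eqref{key} holds with $\leq$ in place of its last equality. Given $\varepsilon>0$, replace $\eta$ by $\varepsilon^2/4^{\nu+2}$. For small $t$, the Nevanlinna-Pick data \eqref{derived} arising from Proposition \ref{data} are then unsolvable for $\up=\la^\nu$, yet solvable for every $\up\in\Schur$ whose $L^2$ distance from $\la^\nu$ is at least $\varepsilon$. Thus, on $\nu+2$ nodes, no family of Schur functions that stays away from $\la^\nu$ can do the work of $\Bl_\nu$.

\end{document}
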